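\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{claim}[definition]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\def\ex{\mathrm{ex}}
\def\coex{\mathrm{co\mbox{-}ex}}

\begin{document}
\title{\bf\Large A short proof that every rational in $[0,1)$\\ is a codegree Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C F$ be a family of \emph{$k$-graphs} ($k$-uniform hypergraphs). Its
\emph{codegree Tur\'an number} $\coex(n,\C F)$ is the largest $t$ for which some
$\C F$-free $k$-graph on $n$ vertices has all its $(k-1)$-sets in at least $t$
edges. Its \emph{codegree Tur\'an density} $\gamma(\C F)$ is the limit of
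$\coex(n,\C F)/n$. Gao, Pikhurko, Rong and Sun showed that, for each $k\ge3$, all
rationals in $[0,1)$ arise as $\gamma(\C F)$ with $\C F$ finite.

We give a short, self-contained proof of their theorem. We forbid the small
$k$-graphs that cannot be coloured according to a cyclic rule, and locate one of
them by a search of bounded depth. The proof needs neither random sampling nor any
information about the structure of near-extremal $k$-graphs.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ is a finite set $V(H)$ of vertices together with a
collection $E(H)$ of $k$-subsets of $V(H)$, called edges. We write $H[U]$ for the
subgraph induced by $U\subseteq V(H)$. If no subgraph of $H$ is isomorphic to a
member of a family $\C F$, then $H$ is \emph{$\C F$-free}. The classical Tur\'an
problem asks how many edges such a $k$-graph can have; see~\cite{kee11} for a
survey.

This note concerns the codegree version of the problem. For a $(k-1)$-set
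$S\subseteq V(H)$, put $N(S)\coloneqq\{v: S\cup\{v\}\in E(H)\}$ and
$d(S)\coloneqq|N(S)|$. The smallest value of $d(S)$ is the \emph{minimum codegree}
$\delta_{k-1}(H)$. Following Mubayi and Zhao~\cite{MZ07}, we write $\coex(n,\C F)$
for the maximum of $\delta_{k-1}(H)$ over $\C F$-free $k$-graphs $H$ with $n$
vertices, and call
\[
\gamma(\C F)\coloneqq\lim_{n\to\infty}\frac{\coex(n,\C F)}{n}
\]
the \emph{codegree Tur\'an density} of $\C F$.

Let $\Gamma_k$ be the set of values that $\gamma$ takes on non-empty families of
$k$-graphs. For graphs, the Erd\H{o}s--Stone--Simonovits Theorem leaves only the
values $1-1/r$ with $r$ a positive integer. For $k\ge3$, Mubayi and
Zhao~\cite{MZ07} showed that $\Gamma_k$ is dense in $[0,1)$ and conjectured that it
is the whole interval. This is now known through the work of Li and
Liu~\cite{LL26}, Lin and Zhou~\cite{LZ26}, and Gao, Pikhurko, Rong and
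Sun~\cite{GPRS26b}. These results have to allow infinite families, since finite
ones yield only countably many values. For finite families, Gao, Pikhurko, Rong and
Sun had earlier proved the following.

\begin{theorem}[{\cite[Theorem~1.1]{GPRS26}}]\label{thm:rational}
If $k\ge3$ and $\alpha\in[0,1)$ is rational, then $\gamma(\C F)=\alpha$ for some
finite family $\C F$ of $k$-graphs.
\end{theorem}

The proof in~\cite{GPRS26} has three ingredients. A probabilistic lemma
from~\cite{MZ07} supplies a subgraph of bounded order with almost the same relative
minimum codegree as the host. A stability argument, based on B\'ezout's identity,
shows that any copy of this subgraph in a certain cyclic construction has many
vertices in every part. The forbidden family then consists of suitable extensions
of all possible such subgraphs. Tang and Zhou~\cite{TZ26} generalised the theorem
to minimum $\ell$-degrees with $k/2<\ell<k$ along the same lines, using compactness
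in the stability step. Xiao and Yang~\cite{XY26} also rely on sampling to obtain
finite forbidden families from cyclic constructions.

We give a proof of Theorem~\ref{thm:rational} that dispenses with all three
ingredients and quotes no other result. We forbid all $k$-graphs of bounded order
that do not embed into the cyclic construction, so the lower bound is just a degree
count. For the upper bound, suppose that someone tries to colour a host of larger
minimum codegree by the parts of the construction, one vertex at a time. Averaging
shows that we can always present a new vertex which cannot take any colour that has
already been used $k-1$ times. Every attempt therefore fails after a bounded number
of steps, and the vertices presented in all possible attempts span a forbidden
subgraph.

The cyclic construction is the one from~\cite{GPRS26}. The device of sliding a
cyclic interval past empty parts, which we use in Claim~\ref{cl:vertex}, is also
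known: versions of it appear in~\cite[Claim~2.3]{GPRS26}, \cite[Lemma~2.1]{TZ26}
and~\cite[Section~3.2]{LZ26}. Branching over partial colourings is familiar from
property testing; see Alon and Krivelevich~\cite{AK02}. Our contribution is to
apply the sliding argument to the host itself, with the parts given by the
one-vertex extensions of a partial colouring. This produces the next vertex of the
search and makes sampling and stability unnecessary.

\medskip\noindent\textbf{Organisation.}
Section~\ref{sec:rational} defines the forbidden family and contains the whole
proof of Theorem~\ref{thm:rational}. The non-principality theorem
of~\cite{GPRS26} is a separate result and is not treated here.

From now on, the uniformity $k\ge3$ is fixed.

\section{Proof of Theorem~\ref{thm:rational}}\label{sec:rational}

Write $\alpha=b/a$ with integers $0\le b\le a-2$. This is always possible, as we
may double the numerator and the denominator. Our \emph{colours} are the elements
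of $\Z_a$. The \emph{window} of a colour $i$ is the set of $b$ colours
\[
I_i\coloneqq\{i+1,\dots,i+b\}\subseteq\Z_a,
\]
which is empty if $b=0$. Note that $i\notin I_i$.

\begin{definition}[Valid colouring]
A $k$-set $e\subseteq U$ \emph{obeys} a colouring $c\colon U\to\Z_a$ if, for all
$v\in e$ and $i\in\Z_a$,
\[
\text{all vertices of $e\setminus\{v\}$ have colour $i$}
\quad\Longrightarrow\quad c(v)\in I_i.
\]
A colouring of a set $U$ of vertices in a $k$-graph $H$ is \emph{valid} if all
edges of $H[U]$ obey it. We call $H$ \emph{colourable} if $V(H)$ has a valid
colouring.
\end{definition}

For example, if $k=3$, $a=5$ and $b=2$, then a colouring is valid exactly when each
edge has three distinct colours, or colours $i,i,i+1$, or colours $i,i,i+2$, for
some $i$. Restrictions of valid colourings are valid, and subgraphs of colourable
$k$-graphs are colourable.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
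Let $\C F$ consist of the non-colourable $k$-graphs with at most $a^{ak}$ vertices,
one from each isomorphism class. This family is finite. We show that, for every
$n\ge k$,
\begin{equation}\label{eq:main}
\alpha n-ak\le\coex(n,\C F)\le\alpha n+ak.
\end{equation}

\begin{claim}\label{cl:lower}
$\coex(n,\C F)\ge\alpha n-ak$.
\end{claim}
\begin{poc}
Colour $n$ vertices so that each colour is used at least $\lfloor n/a\rfloor$
times, and take as edges all $k$-sets that obey this colouring. The resulting
$k$-graph is colourable, and hence $\C F$-free. Consider a $(k-1)$-set $S$ and a
vertex $v\notin S$.
\begin{itemize}
\item If all of $S$ has colour $i$ and the colour of $v$ lies in $I_i$, then $S$ is
the only monochromatic $(k-1)$-subset of $S\cup\{v\}$, because $k\ge3$ and
$i\notin I_i$. So $S\cup\{v\}$ is an edge.
\item If two distinct colours $i,j$ occur on $S$ and $v$ has one of the $a-2\ge b$
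other colours, then $S\cup\{v\}$ has no monochromatic $(k-1)$-subset. Again it is
an edge.
\end{itemize}
Thus $N(S)\cup S$ always contains $b$ colour classes, and
$d(S)\ge b\lfloor n/a\rfloor-k\ge\alpha n-ak$.
\end{poc}

For the upper bound, let $G$ be any $k$-graph on $n$ vertices with
$\delta_{k-1}(G)>\alpha n+ak$. In particular, $n>ak$. Call a colouring $c$ of a set
$U\subseteq V(G)$ \emph{light} if it uses each colour at most $k-1$ times; this
forces $|U|<ak$. A colour is \emph{full} for $c$ if it is used exactly $k-1$ times.

\begin{claim}\label{cl:vertex}
For each light colouring $c\colon U\to\Z_a$, there is a vertex
$v_c\in V(G)\setminus U$ such that no valid extension of $c$ to $U\cup\{v_c\}$
gives $v_c$ a colour that is full for $c$.
\end{claim}
\begin{poc}
Suppose not. Then for each $v\in V(G)\setminus U$ we can choose a full colour
$f(v)$ such that extending $c$ by $v\mapsto f(v)$ gives a valid colouring of
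$U\cup\{v\}$. Since $U\ne V(G)$, at least one colour is full. Put
\[
x_j\coloneqq|f^{-1}(j)|\qquad\text{and}\qquad w_i\coloneqq\sum_{j\in I_i}x_j.
\]
Each colour lies in exactly $b$ of the $a$ windows, so $\sum_i w_i\le bn$ and some
$i$ satisfies $w_i\le\alpha n$. If $i$ is not full, then $x_i=0$ and therefore
\[
w_{i-1}=w_i+x_i-x_{i+b}\le w_i.
\]
Stepping backwards around $\Z_a$, we thus reach a full colour $i$ with
$w_i\le\alpha n$.

Consider the $(k-1)$-set $S\coloneqq c^{-1}(i)$. For $v\in N(S)\setminus U$, the
edge $S\cup\{v\}$ obeys the extension chosen for $v$, so $f(v)\in I_i$. Hence
$d(S)\le w_i+|U|<\alpha n+ak$, contrary to the assumption on~$G$.
\end{poc}

\begin{claim}\label{cl:upper}
$G$ contains a member of $\C F$.
\end{claim}
\begin{poc}
Fix a vertex $v_c$ as in Claim~\ref{cl:vertex} for each light colouring $c$. Let
$\C C_0$ consist of the empty colouring. Given $\C C_t$, form $\C C_{t+1}$ by
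extending each $c\in\C C_t$ to $v_c$ in all ways that give $v_c$ a colour not full
for $c$. By induction, $\C C_t$ consists of at most $a^t$ light colourings, each
defined on $t$ vertices. In particular, $\C C_t$ is empty for $t\ge ak$. So the set
\[
W\coloneqq\{v_c: c\in\C C_0\cup\dots\cup\C C_{ak-1}\}
\]
has at most $1+a+\dots+a^{ak-1}<a^{ak}$ vertices, and it suffices to show that
$G[W]$ is not colourable.

Suppose that $\chi$ is a valid colouring of $W$. It extends the empty colouring, so
there is a largest $t$ such that $\chi$ extends some $c\in\C C_t$, say with domain
$U$. We have $v_c\in W$, and the restriction of $\chi$ to $U\cup\{v_c\}$ is a valid
extension of $c$. By the choice of $v_c$, the colour $\chi(v_c)$ is not full for
$c$. This restriction therefore belongs to $\C C_{t+1}$, contradicting the
maximality of~$t$.
\end{poc}

Claims~\ref{cl:lower} and~\ref{cl:upper} give the two inequalities
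in~\eqref{eq:main}. Dividing by $n$ and letting $n\to\infty$, we obtain
$\gamma(\C F)=\alpha$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AK02}
N.~Alon and M.~Krivelevich,
\emph{Testing $k$-colorability},
SIAM J. Discrete Math. \textbf{15} (2002), 211--227.

\bibitem{GPRS26}
J.~Gao, O.~Pikhurko, M.~Rong and S.~Sun,
\emph{Rational codegree Tur\'an density of hypergraphs},
arXiv:2601.00758 (2026).

\bibitem{GPRS26b}
J.~Gao, O.~Pikhurko, M.~Rong and S.~Sun,
\emph{The spectrum of codegree Tur\'an densities of $3$-graphs},
arXiv:2611.30861 (2026).

\bibitem{kee11}
P.~Keevash,
\emph{Hypergraph Tur\'an problems},
Surveys in Combinatorics 2011, London Math. Soc. Lecture Note Ser. \textbf{392},
Cambridge Univ. Press, 2011, 83--139.

\bibitem{LL26}
H.~Li and X.~Liu,
\emph{On possible Tur\'an densities under general uniformity conditions},
arXiv:2610.07049 (2026).

\bibitem{LZ26}
H.~Lin and W.~Zhou,
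\emph{The $\ell$-degree Tur\'an densities of hypergraphs: infinite families and
their finite subfamilies},
arXiv:2610.17558 (2026).

\bibitem{MZ07}
D.~Mubayi and Y.~Zhao,
\emph{Co-degree density of hypergraphs},
J. Combin. Theory Ser. A \textbf{114} (2007), 1118--1132.

\bibitem{TZ26}
Q.~Tang and W.~Zhou,
\emph{Rational values and non-principality for $\ell$-degree Tur\'an densities of
hypergraphs},
arXiv:2609.18927 (2026).

\bibitem{XY26}
Y.~Xiao and H.~Yang,
\emph{Prescribed number fields in single degree Tur\'an spectra},
arXiv:2611.41011 (2026).

\end{thebibliography}
\end{document}
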